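# Degree Violation 3/2 for the Degree Bounded Survivable Network Design Problem

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the problem of buying a cheap subgraph that meets pairwise edge-connectivity requirements when each vertex $v$ has a degree bound $b(v)$. Louis and Vishnoi obtained cost at most twice the optimum with degrees at most $2b(v)+2$. Lau and Zhou strengthened the degree guarantee to $\min\{2b(v)+2,\ b(v)+3r\}$, where $r$ is the largest requirement.

We lower the multiplicative degree violation from $2$ to $3/2$, which matches the integrality gap of the standard relaxation. We obtain degrees at most $\frac32 b(v)+8$ when costs are ignored, and at most $\frac32 b(v)+14$ at four times the optimal cost. At twice the optimal cost, we improve the bound of Lau and Zhou to $\min\{2b(v)+2,\ b(v)+3r-1\}$ for $r\ge2$, and we obtain $\min\{2b(v)+4,\ b(v)+2r+1\}$ for $r\ge 4$.

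# 1 Introduction

**Survivable networks with degree bounds.** An instance of the degree bounded survivable network design problem (Deg-SNDP) consists of an undirected graph with edge costs, an integer requirement $\rho(u,v)$ for each pair of vertices, and an integer bound $b(v)$ for each vertex of a set $W_0$. We want a cheapest subgraph that has $\rho(u,v)$ edge-disjoint paths between each pair $u,v$ and degree at most $b(v)$ at each $v\in W_0$. Even deciding feasibility is NP-hard, so algorithms are allowed to exceed the degree bounds. We write $r=\max_{u,v}\rho(u,v)$.

**What iterative rounding has achieved.** Jain [7] gave a 2-approximation for the problem without degree bounds. Lau, Naor, Salavatipour and Singh [9] kept this cost factor and obtained degrees $2b(v)+3$, which Louis and Vishnoi [13] reduced to $2b(v)+2$. Lau and Singh [11] proved the additive bound $b(v)+6r+3$, and $b(v)+3$ for $r=1$. The best result we know of is that of Lau and Zhou [12], with cost factor 2 and degrees $\min\{2b(v)+2,\ b(v)+3r\}$. For unrestricted $r$, we know of no earlier bound with a coefficient of $b(v)$ below 2, even when costs are ignored.

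**How much violation is unavoidable?** The following instance chains together copies of an example of Lau and Singh [11]. Take hubs $h_0,\dots,h_{3r}$, each with bound $b=2r$, and join each two consecutive hubs by $2r$ paths of length two. Consecutive hubs require $r$ paths, and every middle vertex requires one path to an adjacent hub.

Giving every edge the value $1/2$ satisfies the standard LP relaxation. An integral solution needs $3r$ edges between each two consecutive hubs, so some hub has degree at least $\lceil 9r^2/(3r+1)\rceil=3r$. This equals both $\frac32b$ and $b+r$. Hence no guarantee relative to the LP can have a coefficient below $3/2$, whatever the cost.

**Our results.** We show that $3/2$ is the right coefficient (Theorem 3.1). A Las Vegas algorithm finds a solution with degrees at most $\frac32b(v)+8$. With $14$ in place of $8$, the cost is also at most four times the LP value.

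We also improve the guarantees at cost factor 2 (Theorem 3.2). For every $r\ge2$ we obtain $\min\{2b(v)+2,\ b(v)+3r-1\}$, which implies the bounds of [12, 13]. For $r\ge 4$, a second bound lowers the additive violation from $3r$ to $2r+1$. We do not obtain coefficient $3/2$ and cost factor 2 simultaneously.

**Overview and technique.** The coefficient 2 comes from rounding edges of value $1/2$ up to 1. We instead charge an edge of value $t$ to each of its ends at the concave rate
$$\varphi(t)=t+\tfrac12\min\{t,1-t\}\le\tfrac32t.$$
A token argument shows that the only obstacle to progress is a large number of *relays*. A relay is essentially one of the two-edge paths in the example above.

Our first phase sets cycles of relays aside and ends with a half-integral point whose support is cheap. The second phase works inside that support and moves relays away from $1/2$, where the slope of $\varphi$ drops by a factor of three. It picks one of the two slopes at random for each relay and solves the resulting LP. If this usually gave no improvement, the dual solutions would form a family of tree metrics of too large a dimension.

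The bounds for cost factor 2 use the approach of [11, 12], which avoids rounding at constrained vertices and exploits the fact that tight cuts have value at most $r$. Here our contribution is a sharper count.

**Other related work.** Additive violation 1 is known for Steiner trees without costs [4] and for spanning trees at optimal cost [18]. Node and element connectivity are treated in [3], and additive guarantees for uniform edge-connectivity appear in [5, 8]. We use the fractional tokens of Nagarajan, Ravi and Singh [15], which go back to [1], and a version of the corequirements used in [13]. The auxiliary edges of our first phase resemble the ghost values of [5]. The update in our second phase is a Frank–Wolfe step [2].

**Organization.** Section 2 fixes notation and lists the results we quote. Section 3 gives the algorithms and derives the theorems from three lemmas. These lemmas are proved in Sections 4 and 5.

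# 2 Preliminaries

The input graph is $G=(V,E_0)$, with costs $c\ge0$ and $M=|E_0|$ edges. Parallel edges are allowed. The letter $E$ denotes the edges still undecided, $\delta(S)$ is the set of edges of $E$ leaving $S$, and $E[S]$ is the set of those inside $S$. We write $\chi(A)$ for the incidence vector of $A\subseteq E$, and $\chi_S=\chi(\delta(S))$.

A *requirement function* is a symmetric function $f:2^V\to\mathbb Z$ with $f(V)=0$ that is weakly supermodular:
$$f(S)+f(S')\le\max\{f(S\cap S')+f(S\cup S'),\ f(S\setminus S')+f(S'\setminus S)\}.$$
One example is $R(S)=\max_{u\in S,v\notin S}\rho(u,v)$. Subtracting the cut function of a graph with nonnegative weights preserves weak supermodularity [7]. Let
$$P(E,f)=\{x\in[0,1]^E:\ x(\delta(S))\ge f(S)\text{ for all }S\subseteq V\}.$$

> $$\text{minimize } c\cdot x\quad\text{subject to}\quad x\in P(E,f),\qquad x(\delta(v))\le b'(v)\quad\forall v\in W.$$
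>
> Figure 1: The relaxation $\mathrm{LP}(E,f,W,b')$

We assume that $\mathrm{LP}(E_0,R,W_0,b)$ is feasible and call its value $\mathsf{lp}$. This is a lower bound on the optimal cost. Every $f$ in our algorithms is $R$ minus the cut function of an explicit weighted graph. Minimum cut computations therefore separate over $P(E,f)$, and optimal vertices can be found in polynomial time. To *buy* an edge is to delete it from $E$ and subtract its cut function from $f$.

**Quoted results.** A set $S$ is *tight* if $x(\delta(S))=f(S)$.

- *Uncrossing* [7, 10]. If $x\in P(E,f)$ is positive, the span of the vectors $\chi_S$ of tight sets has a basis indexed by a laminar family of tight sets.
- *Jain's theorem* [7]. If $E\neq\emptyset$, every vertex of $P(E,f)$ has a coordinate that is $0$ or at least $1/2$.
- *Sauer–Shelah* [16, 17]. A subset of $\{\pm1\}^m$ with more than $\sum_{i<d}\binom mi$ elements projects onto $\{\pm1\}^I$ for some set $I$ of $d$ coordinates.
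- *Poincaré–Miranda* [14]. A continuous map $h:[-1,1]^d\to\mathbb R^d$ has a zero if, for each $i$, $h_i\le0$ on the face $t_i=-1$ and $h_i\ge0$ on the face $t_i=1$.
- *Hoffman's bound* [6]. For each matrix $A$ there is a constant $\gamma$ with the following property. If $\{y\ge0:Ay=w\}$ and $\{y\ge0:Ay=w'\}$ are nonempty, every point of the first set is within distance $\gamma\|w-w'\|$ of the second.

**Loads.** Put $\mu(t)=\min\{t,1-t\}$, so that $\varphi(t)=t+\mu(t)/2$. The *load* of $v$ under $x\in[0,1]^{E_0}$, written $\Phi_v(x)$, is the sum of $\varphi(x_e)$ over all edges of $G$ at $v$. The *excess* of $v$ is
$$\mathrm{ex}(v)=\sum_{e\in\delta(v)}(1-\varphi(x_e)).$$
This is the amount by which the load grows if all undecided edges at $v$ are raised to 1.

**Relays.** Fix $x\in P(E,f)$ and $W\subseteq V$. A *relay* is a pair of edges $e=up$ and $e'=vp'$, both of value $1/2$, such that

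- $u$ and $v$ are distinct vertices of $W$, called its *terminals*, and
- some set $Y\subseteq V\setminus W$ with $f(Y)=1$ contains $p$ and $p'$ and meets no other edge of $E$.

The *inner ends* $p$ and $p'$ may coincide.

For a given pair of edges, the candidates for $Y$ are all the sets lying between two fixed sets. They satisfy $f(Y)\le 1$, and $f$ can be maximized over them by minimum cut computations. So relays can be recognized in polynomial time, and a largest family of edge-disjoint relays can be found by maximum matching.

**Fact 2.1.** *Let $S$ contain exactly one inner end of a relay. Then some $S'\in\{S\cup Y,\ S\setminus Y\}$ has $f(S')\ge f(S)+1$. The cuts $\delta(S)$ and $\delta(S')$ differ in a single edge, which belongs to the relay. In particular, $x(\delta(S))\ge f(S)+1/2$.*

*Proof.* The cuts of $S\cap Y$ and $Y\setminus S$ both have value $1/2$, so $f\le0$ on these two sets. Apply weak supermodularity to $S$ and $Y$. Passing from $S$ to $S'$ moves one inner end and no other endpoint of an edge of $E$. Finally, $x(\delta(S))\ge x(\delta(S'))-\frac12\ge f(S)+\frac12$. □

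# 3 Main Theorems and the Algorithms

**Theorem 3.1** (Main Theorem). *There are Las Vegas algorithms, running in expected polynomial time, that return a subgraph meeting all connectivity requirements and having*

1. *degree at most $\frac32b(v)+8$ at every $v\in W_0$; or, respectively,*
2. *cost at most $4\cdot\mathsf{lp}$ and degree at most $\frac32b(v)+14$ at every $v\in W_0$.*

**Theorem 3.2.** *There are deterministic polynomial time algorithms that return a subgraph of cost at most $2\cdot\mathsf{lp}$ meeting all connectivity requirements, in which every $v\in W_0$ has degree at most*

1. *$\min\{2b(v)+2,\ b(v)+3r-1\}$, if $r\ge2$; or, respectively,*
2. *$\min\{2b(v)+4,\ b(v)+2r+1\}$, if $r\ge4$.*

The proofs rest on three lemmas. In each of them, $f$ is a requirement function and $W\ne\emptyset$. The first lemma finds relays, and the second puts them to use.

**Lemma 3.3** (Relay Lemma). *Let $x\in(0,1)^E$ be a vertex of a polytope obtained from $P(E,f)$ by adding one linear inequality for each $v\in W$. Assume one of the following.*

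- *(A) Every edge has $x_e<2/3$, and every edge with no end in $W$ has $x_e<1/4$.*
- *(B) Every edge has an end in $W$.*

*If $m$ is the largest number of edge-disjoint relays, then $\sum_{v\in W}\mathrm{ex}(v)<6|W|+m/2$.*

For $x\in P(E,f)$ and $w\in\mathbb R^E$, let $\mathrm{gap}(w)=\max_{z\in P(E,f)}w\cdot(x-z)$.

**Lemma 3.4** (Descent Lemma). *Let $x\in P(E,f)$ have $m\ge4|W|$ edge-disjoint relays, and let $\lambda\in\mathbb R^W$. Write relay $i$ as $e_i=u_ip_i$, $e_i'=v_ip_i'$, with $\lambda_{u_i}\le\lambda_{v_i}$. For each $\xi\in\{\pm1\}^m$, let $w^\xi\in\mathbb R^E$ be any vector with*
$$w^\xi(e_i)=-1+\tfrac12\lambda_{u_i},\qquad w^\xi(e_i')=\xi_i+(1+\tfrac12\xi_i)\lambda_{v_i}\qquad(1\le i\le m).$$
*Then $\mathrm{gap}(w^\xi)>1/2$ for at least half of all $\xi$.*

The third lemma serves part $j\in\{1,2\}$ of Theorem 3.2. Put $K_1=3r-1$ and $K_2=2r+1$.

**Lemma 3.5.** *Let $r\ge2j$, let $f\le r$, and let $b'$ be integral. Let $x\in(0,1)^E$ be a vertex solution of $\mathrm{LP}(E,f,W,b')$ in which every edge with no end in $W$ has $x_e<1/2$. Then some $v\in W$ has $|\delta(v)|\le\min\{2b'(v)+2j,\ b'(v)+K_j\}$.*

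We now derive the theorems. The algorithm for Theorem 3.1 has two phases, shown in Figures 2 and 3.

> Start with $E=E_0$, $f=R$, $W=W_0$ and $b'=b$. While $E\ne\emptyset$, compute an optimal vertex $x$ of $\mathrm{LP}(E,f,W,b')$ and perform the first applicable step.
>
> (a) If some $x_e=0$, set $z_e=0$ and delete $e$.
>
> (b) If some edge $e$ has $x_e\ge2/3$, or has $x_e\ge1/4$ and no end in $W$, set $z_e=1$ and buy $e$. Lower $b'$ by $2/3$ at each of its ends in $W$.
>
> (c) If some $v\in W$ has $\mathrm{ex}(v)<13/2$, remove $v$ from $W$.
>
> (d) Take a largest family of edge-disjoint relays. View each relay as a link between its terminals, and find a cycle of links (possibly of length two). Form a closed walk $Q$ from the relays on this cycle, adding an auxiliary edge between the inner ends of each relay if they differ. Set $z_e=1/2$ on the edges of these relays and delete them from $E$. Subtract half the cut function of $Q$ from $f$, and lower $b'$ by 1 at each terminal on the cycle.
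>
> Figure 2: Phase one, which outputs a half-integral vector $z$

**Proposition 3.6.** *Phase one finds in polynomial time a point $z\in P(E_0,R)$ whose support costs at most $4\cdot\mathsf{lp}$, with $\Phi_v(z)\le\frac32b(v)+\frac{25}4$ for all $v\in W_0$.*

*Proof.* Suppose step (d) is reached. Then $W\ne\emptyset$ by Jain's theorem, and Lemma 3.3(A) gives $m>|W|$, so a cycle exists. A closed walk crosses every cut an even number of times, so $f$ remains a requirement function. After every step, the restriction of $x$ is feasible for the new LP. Every step shrinks $E$ or $W$.

*Cost.* An edge enters the support only when $x_e\ge1/4$. The LP value then falls by at least a quarter of the cost of the entering edges.

*Feasibility.* We show by backward induction that, at every stage, $z$ restricted to $E$ lies in $P(E,f)$. At the end, $E=\emptyset$ and the LP is feasible, so this holds. Only step (d) needs an argument.

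Let $E$ and $f$ be as they were before that step. We prove $z(\delta(S))\ge f(S)$ by induction on the number of auxiliary edges of $Q$ that cross $S$. If there are none, this is the constraint for $S$ after the step. Otherwise apply Fact 2.1 to a relay whose auxiliary edge crosses $S$. The set $S'$ is crossed by one fewer auxiliary edge of $Q$, because $Y$ contains no end of another relay. Hence
$$z(\delta(S))\ge z(\delta(S'))-\tfrac12\ge f(S')-\tfrac12>f(S).$$

*Loads.* While $v\in W$, the sum of $\varphi(z_e)$ over the decided edges at $v$ equals $\frac32(b(v)-b'(v))$. If $v$ is removed from $W$, the edges undecided at that moment later add at most
$$|\delta(v)|\le\mathrm{ex}(v)+\tfrac32x(\delta(v))<\tfrac{13}2+\tfrac32b'(v).$$
Thus $\Phi_v(z)<\frac32b(v)+\frac{13}2$, and both sides are multiples of $1/4$. □

In phase two, $x$ is a vector on $E_0$, the set $E$ consists of its fractional edges, and $f$ is $R$ minus the cut function of its edges of value 1. The *default sign* $s_e$ of $e\in E$ is $+1$ if $x_e\le1/2$ and $-1$ otherwise. For all $t\in[0,1]$,
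$$\mu(t)\le\mu(x_e)+s_e(t-x_e),\qquad \varphi(t)\le\varphi(x_e)+(1+\tfrac12s_e)(t-x_e).\tag{1}$$
When $x_e=1/2$, these inequalities hold with either sign.

> Start with $x=x^0\in P(E_0,R)$ and $W=W_0$. Put $\eta=1/(288M^3)$. While $E\ne\emptyset$, do the following.
>
> (a) If an edge of $E$ has no end in $W$, raise it to 1 and begin the next iteration.
>
> (b) Using default signs, minimize $s\cdot z$ over $z\in P(E,f)$ subject to $\sum_{e\in\delta(v)}(1+\frac12s_e)(z_e-x_e)\le0$ for all $v\in W$. Replace $x$ on $E$ by an optimal vertex. If a coordinate became integral, begin the next iteration.
>
> (c) If some $v\in W$ has $\mathrm{ex}(v)<8$, remove $v$ from $W$ and begin the next iteration.
>
> (d) Put $\lambda_v=16M(\Phi_v(x)-\Phi_v(x^0))^+$ for $v\in W$. Take a largest family of edge-disjoint relays, labelled as in Lemma 3.4. Draw $\xi$ uniformly at random. Set $s_{e_i}=-1$ and $s_{e_i'}=\xi_i$, and use default signs elsewhere. Let
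> $$w_e=s_e+(1+\tfrac12s_e)\sum_{v\in e\cap W}\lambda_v .$$
> Find a vertex $z$ of $P(E,f)$ minimizing $w\cdot z$. Redraw $\xi$ until $w\cdot(x-z)>1/2$. Then replace $x$ on $E$ by $x+\eta(z-x)$.
>
> Figure 3: Phase two, which outputs the edges of value 1

**Proposition 3.7.** *Given a rational $x^0\in P(E_0,R)$, phase two finds in expected polynomial time a subgraph of the support of $x^0$ that meets all connectivity requirements and has degree less than $\Phi_v(x^0)+\frac{33}4$ at every $v\in W_0$.*

*Proof.* The point $x$ stays in $P(E_0,R)$, and its integral coordinates never change. Consider the potential
$$\Psi=\sum_{e\in E_0}\mu(x_e)+8M\sum_{v\in W}\big((\Phi_v(x)-\Phi_v(x^0))^+\big)^2 .$$
It starts at no more than $M/2$. Steps (a) and (c) do not increase it, and by (1) neither does step (b).

In step (d), Lemma 3.3(B) gives $m>4|W|$. Inner ends lie outside $W$, so $w$ has the form required by Lemma 3.4. Each draw therefore succeeds with probability at least $1/2$.

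Put $\Delta_v=\sum_{e\in\delta(v)}(1+\frac12s_e)(z_e-x_e)$, so that $\sum_v|\Delta_v|\le3M$. By (1) and the inequality $((a+t)^+)^2\le(a^++t)^2$, step (d) changes $\Psi$ by at most
$$\eta\,w\cdot(z-x)+8M\eta^2\sum_{v\in W}\Delta_v^2\ \le\ -\frac\eta2+72M^3\eta^2\ =\ -\frac\eta4 .$$
So step (d) is performed at most $576M^4$ times. Every other iteration shrinks $E$ or $W$.

All constraint coefficients are half-integers of bounded size. By Cramer's rule, each iteration multiplies a common denominator of $x$ by an integer with $O(M\log M)$ bits. The expected running time is therefore polynomial.

Since $\Psi\le M/2$ throughout, we have $\Phi_v(x)\le\Phi_v(x^0)+1/4$ as long as $v\in W$. If $v$ stays in $W$ to the end, its degree equals its final load. If $v$ is removed, its final degree is at most the value of $\Phi_v(x)+\mathrm{ex}(v)$ at that moment, which is less than $\Phi_v(x^0)+\frac14+8$. □

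*Proof (of Theorem 3.1).* For part 1, run phase two on a vertex solution $x^0$ of the LP. Its loads are at most $\frac32b(v)$, so the degrees are less than $\frac32b(v)+\frac{33}4$.

For part 2, run phase two on the output of phase one. The cost is at most $4\cdot\mathsf{lp}$, and the degrees are less than $\frac32b(v)+\frac{29}2$.

In both cases the degree and $\frac32b(v)$ are multiples of $1/2$, which gives the stated bounds. □

*Proof (of Theorem 3.2).* Start as in Figure 2. While $E\ne\emptyset$, compute an optimal vertex $x$ of the current LP and perform the first applicable step:

- delete an edge of value 0;
- buy an edge of value 1, and lower $b'$ by 1 at its ends in $W$;
- buy an edge of value at least $1/2$ with no end in $W$;
- remove from $W$ a vertex with $|\delta(v)|\le\min\{2b'(v)+2j,\ b'(v)+K_j\}$.

Some step applies, by Jain's theorem if $W=\emptyset$ and by Lemma 3.5 otherwise. The LP stays feasible, and each purchase lowers its value by at least half the cost of the edge bought. While $v\in W$, exactly $b(v)-b'(v)$ edges have been bought at $v$, and $0\le b'(v)\le b(v)$. Its final degree is therefore at most $\min\{2b(v)+2j,\ b(v)+K_j\}$. □

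# 4 Proofs of the Counting Lemmas

We prove Lemmas 3.3 and 3.5 in a common framework. In both, $x\in(0,1)^E$ is a vertex, and edges with no end in $W$ have value below $1/2$. Extending a laminar basis of the tight cuts by tight added inequalities gives the usual description of $x$.

**Lemma 4.1.** *There are a laminar family $\mathcal L$ of tight sets and a set $T\subseteq W$ of vertices whose added inequalities are tight, such that the corresponding rows are linearly independent and $|E|=|\mathcal L|+|T|$.*

**Notation.** Fix $v_0\in W$ and complement every member of $\mathcal L$ that contains $v_0$. The family stays laminar and the rows do not change. View $\mathcal L\cup\{V\}$ as a tree rooted at $V$. Its members disjoint from $W$ are called *free*. The remaining members, called *nodes*, form a subtree $\mathcal N$ containing the root.

Let $N$ be a node, and let $k(N)$ be its degree in $\mathcal N$.

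- The *sides* of $N$ are its children in $\mathcal N$ and, if $N\ne V$, the set $V\setminus N$. There are $k(N)$ sides, and their cuts are those of distinct members of $\mathcal L$.
- The *cell* $X(N)$ consists of the vertices in no side. We split it into $W(N)=X(N)\cap W$ and $Z(N)=X(N)\setminus W$.
- $N$ is a *corridor* if $k(N)=2$ and $W(N)=\emptyset$.

The cells partition $V$, and each free set lies in a single $Z(N)$. Every node with $k(N)\le1$ has $W(N)\ne\emptyset$. A tree has no more nodes of degree at least three than it has leaves, so at most $2|W|$ nodes are not corridors.

**Token distribution scheme.** Each edge has one token. If $e$ has exactly one end in $W$, it gives a share $t_e\in[\frac12,1]$ to its end outside $W$ and the rest to its end in $W$. We will always choose $t_e>x_e$. Every other edge gives $t_e=1/2$ to each end. Let $\mathrm{tok}(U)$ be the amount received by the vertices of $U$. For an edge with an end outside $W$, the *corequirement* $\kappa_e=t_e-x_e$ is positive.

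The *items* of a node $N$ are of two kinds.

- A maximal free set $Y\subseteq Z(N)$ is an item. Its *surplus* is $\sigma(Y)=\mathrm{tok}(Y)-n(Y)$, where $n(Y)$ counts the members of $\mathcal L$ contained in $Y$, including $Y$.
- An endpoint of an edge $e$ that lies in $Z(N)$ but in no free set is an item, called a *loose end*. Its surplus is $t_e$.

Let $\sigma(N)$ be the total surplus of the items of $N$. The family $\mathcal L$ consists of the free sets and $|\mathcal N|-1$ nodes. Hence $|E|=|\mathcal L|+|T|$ can be rewritten as
$$\mathrm{tok}(W)+\sum_{N\in\mathcal N}(\sigma(N)-1)=|T|-1.\tag{2}$$

We use two claims, which are proved at the end of the section. The first is the count of [15].

**Claim 4.2.** *Every maximal free set $Y$ has $\sigma(Y)\ge\kappa(\delta(Y))>0$.*

**Claim 4.3.** *Let $N$ be a corridor with sides $C_1,C_2$. Then either $N$ has at least two items, or its only item is a free set $Y$ and, for $i=1,2$, the set $A_i$ of edges between $Y$ and $C_i$ has $x(A_i)\in\{\frac12,1,\frac32,\dots\}$.*

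*In the setting of Lemma 3.5, the same holds if $k(N)=1$ and $W(N)=\{v\}\subseteq T$, taking $C_1=\{v\}$ and letting $C_2$ be the side of $N$.*

*Proof (of Lemma 3.3).* For edges with exactly one end in $W$, take $t_e=(1+\varphi(x_e))/2$. Then $\mathrm{tok}(v)\ge\mathrm{ex}(v)/2$ for every $v\in W$. On these edges,
$$\kappa_e=\tfrac12-\tfrac14x_e\quad\text{if }x_e\le\tfrac12,\qquad \kappa_e=\tfrac34(1-x_e)\quad\text{if }x_e\ge\tfrac12 .$$

We show that every corridor $N$ either has $\sigma(N)\ge1$, or has $\sigma(N)=3/4$ and a single item $Y$ for which $\delta(Y)$ is a relay. Relays from different corridors are edge-disjoint. Since $\sigma(N)\ge0$ at all nodes, (2) then gives
$$\tfrac12\sum_{v\in W}\mathrm{ex}(v)\le|W|-1+2|W|+\tfrac14m,$$
which proves the lemma.

*Under (A).* Every corequirement exceeds $1/4$, and the cut of every free set has at least two edges. So every item has surplus at least $1/2$. We may therefore assume that $N$ has a single item $Y$, with $\delta(Y)=A_1\cup A_2$ as in Claim 4.3.

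1. If $|\delta(Y)|\ge4$, then $\sigma(Y)>1$ by Claim 4.2.

2. Suppose $|\delta(Y)|=3$. One $A_i$ is a single edge of value $1/2$, which has corequirement $3/8$. The other is a pair $\{e,e'\}$. Its value is a half-integer below $4/3$ and is not an integer, so it is $1/2$. Say $x_e\ge1/4$. Then $e$ has an end in $W$, and $\kappa_{e'}\ge\frac12-x_{e'}=x_e$. Hence
$$\sigma(Y)\ge\tfrac38+(\tfrac12-\tfrac14x_e)+x_e>1.$$

3. Suppose $|\delta(Y)|=2$. Both edges have value $1/2$, so they end in $W$, on different sides of $N$.

   If $Y$ has no child in $\mathcal L$, then $\sigma(Y)=|E[Y]|+3/4$. So either $\sigma(Y)\ge1$, or $E[Y]=\emptyset$ and $\delta(Y)$ is a relay.

   Otherwise, let the subtree of $Y$ have $n_0$ leaves and $n_1$ sets with exactly one child, so that $n(Y)\le2n_0-1+n_1$. Let $S$ be a leaf. Its cut has positive integer value and differs from $\delta(Y)$. It therefore contains edges of $E[Y]$ whose total value is a positive multiple of $1/2$. These edges have values below $1/4$, so there are at least three of them. Three alone have value less than 1, so $|\delta(S)|\ge4$.

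   A set with one child has at least two edge endpoints outside that child. Indeed, none would make the two rows equal, and exactly one would make the two cut values differ by a fraction. Thus $Y$ contains at least $4n_0+2n_1$ endpoints, and $\mathrm{tok}(Y)\ge2n_0+n_1\ge n(Y)+1$.

*Under (B).* No edge lies inside a free set. For a free set $S$, let $O_S$ be the set of edges with an end in $S$ but in no child of $S$. Then $\chi(O_S)$ equals $\chi_S$ minus the rows of the children. By independence, $x(O_S)$ is a positive integer, and so $|O_S|\ge2$. These edges bring $S$ at least $(|O_S|+1)/2$ tokens.

So each free set adds at least $1/2$ to $\sigma(N)$, and at least 1 if $|O_S|\ge3$. If a corridor has $\sigma(N)<1$, Claim 4.3 now shows that its only item is a childless set $Y$ with one edge of value $1/2$ to each side. These two edges form a relay, and $\sigma(N)=3/4$. □

*Proof (of Lemma 3.5).* Suppose that no vertex satisfies the conclusion. Call an edge *heavy* if it has exactly one end in $W$ and value at least $1/2$. Take $t_e=1$ for heavy edges and $t_e=1/2$ for all others. Then $\mathrm{tok}(v)=\ell(v)/2$ for $v\in W$, where $\ell(v)$ counts the non-heavy edges at $v$.

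All surpluses are now multiples of $1/2$, so every item has surplus at least $1/2$. In the single-item case of Claim 4.3, both $\kappa(A_1)$ and $\kappa(A_2)$ are positive multiples of $1/2$. Therefore
$$\sigma(N)\ge1\quad\text{whenever Claim 4.3 applies to }N.\tag{3}$$

Define
$$g(N)=2\sigma(N)+\sum_{v\in W(N)}\ell(v)-2|T\cap W(N)|+2j(k(N)-2)-2 .$$
Since $\sum_N(k(N)-2)=-2$, equation (2) gives $\sum_Ng(N)=-2-4j$. We reach a contradiction by showing that $g(N)\ge0$ when $k(N)\ge1$, and that $g(N)>-2-4j$ when $N$ is the only node.

Call $v\in W$ *rich* if $\ell(v)\ge2j+2$, and *poor* otherwise. If $|\delta(v)|\ge2b'(v)+2j+1$, then at most $2b'(v)-1$ edges at $v$ are heavy, and $v$ is rich. So every poor vertex has $|\delta(v)|\ge b'(v)+K_j+1$.

Fix $N$, and write $k=k(N)$ and $\sigma=\sigma(N)$. Let $W(N)$ have $a$ poor and $a'$ rich vertices. Define three quantities from its poor vertices:

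- $\ell$ is the sum of their values $\ell(v)$;
- $\iota$ is the sum of $1-x_e$ over the heavy edges joining them to $Z(N)$;
- $O$ is the set of their edges that leave the cell.

Claim 4.2 gives $\iota\le\sigma$. Each side has cut value at most $r$, so $x(O)\le kr$. Sum $1-x_e$ over the edges at each poor vertex, using $1-x_e\le x_e$ for heavy edges in $O$. This gives
$$q:=a(K_j+1)-kr\ \le\ \ell+\iota-(kr-x(O)),\qquad\text{strictly if }\ell>0.\tag{4}$$
In particular, $\ell+2\sigma\ge\max\{q,0\}$. Also,
$$g(N)\ge\ell+2\sigma-2a+2j(a'+k-2)-2,\tag{5}$$
and the right side may be increased by 2 if $W(N)\not\subseteq T$. There are three cases.

1. *$a=0$.* If $a'+k\ge3$, then $g(N)\ge0$. If $k=0$, then $a'\ge1$ and $g(N)\ge-2-2j$. Otherwise $N$ is a corridor or $a'=k=1$. Then either (3) applies or $W(N)\not\subseteq T$, and again $g(N)\ge0$.

2. *$a\ge2$.* For $j=1$ we have $\max\{q,0\}\ge2(3a-k)$, so $g(N)\ge4a-6>0$. For $j=2$ we have $\max\{q,0\}\ge4(2a-k)$, so $g(N)\ge6a-10>0$.

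3. *$a=1$.* Here $q=(3-k)r$ for $j=1$, and $q=2+(2-k)r$ for $j=2$. In particular, $q\ne1$.

   If $q<0$, then $k\ge4$ for $j=1$ and $k\ge3$ for $j=2$. So (5) gives $g(N)\ge0$.

   If $q\ge0$, we assert that $g(N)\ge q+2j(k-2)-2$. This follows from (5) if $a'\ge1$ or $W(N)\not\subseteq T$, and from (5) and Claim 4.4 below otherwise. For $j=1$ we have $k\le3$, and the bound equals $(3-k)(r-2)\ge0$. For $j=2$ we have $k\le 2$, and it equals $(2-k)(r-4)\ge0$. □

It remains to prove the claims.

**Claim 4.4.** *In case 3 above, if $W(N)=\{v\}\subseteq T$ and $q\ge0$, then $\ell+2\sigma\ge q+2$.*

*Proof.* First let $\sigma\ge1$. If $\ell>0$, then (4) shows that the integer $\ell+2\sigma$ exceeds $q+1$. If $\ell=0$, then $2\sigma\ge\max\{2q,2\}\ge q+2$, because $q$ is an integer other than 1.

Now let $\sigma\le1/2$, so that $N$ has at most one item. Let $\Pi$ be the set of edges joining two different sides of $N$. Then
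$$\sum_{C\text{ a side}}\chi_C=\chi_{X(N)}+2\chi(\Pi).$$

- *There is no item.* Then $\chi_{X(N)}=\chi_{\{v\}}$. Independence and integrality make $2x(\Pi)$ a positive integer, so $x(O)\le kr-1$. Now (4) gives $0\le q\le\ell-1$. Hence $\ell>0$, the inequality in (4) is strict, and $q\le\ell-2$.

- *The item is a loose end.* Its edge is not heavy, so $\iota=0$. The edge either meets $v$, giving $\ell>0$, or leaves the cell, giving $x(O)<kr$. In both cases (4) yields $q<\ell$.

- *The item is a free set $Y$.* Let $B$ be the set of edges from $Y$ that leave the cell. Then
$$\sum_C\chi_C-\chi_{\{v\}}+\chi_Y=2\chi(B\cup\Pi).$$
As before, $2x(B\cup\Pi)$ is a positive integer, so $x(O)\le kr-1/2$. Moreover, $\iota\le\kappa(\delta(Y))\le1/2$. If $\iota=1/2$, all edges of $\delta(Y)$ would be heavy, and $\kappa(\delta(Y))=|\delta(Y)|-f(Y)$ would be an integer, a contradiction. So $\iota<1/2$, and (4) yields $q<\ell$.

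In the last two cases $\sigma=1/2$, so $\ell+2\sigma=\ell+1\ge q+2$. □

*Proof (of Claim 4.2).* For a member $S\subseteq Y$ of $\mathcal L$, let $E_S$ be the set of edges inside $S$ but not inside a child of $S$. Consider the integer
$$\tau_S=|E_S|+x(\delta(S))-\sum_{C\text{ child of }S}x(\delta(C)).$$
An edge of $\delta(S)$ that meets no child contributes $x_e$ to it. An edge of $E_S$ contributes $1$, $1-x_e$ or $1-2x_e$, according to how many of its ends lie in children. Other edges contribute nothing.

The listed contributions are positive, and at least one occurs by independence. So $\tau_S\ge1$. Summing over $S$ gives $n(Y)\le|E[Y]|+x(\delta(Y))$. The claim follows because $\mathrm{tok}(Y)=|E[Y]|+t(\delta(Y))$. □

*Proof (of Claim 4.3).* The sets $C_1$, $Z(N)$ and $C_2$ partition $V$. Let $A_i$ be the set of edges between $Z(N)$ and $C_i$. Then $\chi_{C_1}-\chi_{C_2}=\chi(A_1)-\chi(A_2)$. This vector is nonzero by independence, and its product with $x$ is an integer. So $N$ has an item, and a single item cannot be a loose end.

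If the only item is a free set $Y$, then $\chi_Y=\chi(A_1)+\chi(A_2)$. Independence forces both $A_i$ to be nonempty. Both $x(A_1)+x(A_2)$ and $x(A_1)-x(A_2)$ are integers, which gives the claim. □

# 5 Proof of the Descent Lemma

The dual of minimizing $w\cdot z$ over $P(E,f)$ is
$$\text{maximize}\ \sum_Sf(S)y_S-\sum_e\beta_e\quad\text{subject to}\quad\sum_Sy_S\chi_S+\alpha-\beta=w,\qquad y,\alpha,\beta\ge0,$$
where $S$ ranges over the nonempty proper subsets of $V$. Since $P(E,f)$ is nonempty and bounded, the dual has an optimum for every $w$. By strong duality, every optimum satisfies
$$\mathrm{gap}(w)=\sum_Sy_S\big(x(\delta(S))-f(S)\big)+\sum_e\alpha_ex_e+\sum_e\beta_e(1-x_e).\tag{6}$$

Two sets $S,S'$ *cross* if $S\cap S'$, $S\setminus S'$, $S'\setminus S$ and $V\setminus(S\cup S')$ are all nonempty. The next claim is used only in the analysis, so the choice it describes need not be computed.

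**Claim 5.1.** *An optimal dual solution can be chosen as a continuous function of $w$, in such a way that no two sets in the support of $y$ cross.*

*Proof (of Lemma 3.4).* Using these dual solutions, define a semimetric on $V$ by
$$D_w(u,v)=\sum_{S:\ |S\cap\{u,v\}|=1}y_S\qquad(u\neq v).$$
For an edge $e=uv$ of $E$, we have $D_w(u,v)=w_e-\alpha_e+\beta_e$.

*Step 1: a small gap lets us recover the signs from the distances.* Suppose $\mathrm{gap}(w)\le1/2$, and put
$$\varepsilon_i=D_w(p_i,p_i')+\alpha_{e_i}+\beta_{e_i}+\alpha_{e_i'}+\beta_{e_i'}.$$
Relay edges have value $1/2$, and by Fact 2.1 every set separating $p_i$ from $p_i'$ has slack at least $1/2$. So every dual variable in $\varepsilon_i$ has coefficient at least $1/2$ in (6), which gives $\varepsilon_i\le1$. By the triangle inequality,
$$w(e_i')-w(e_i)-1\ \le\ D_w(u_i,v_i)\ \le\ w(e_i')+w(e_i)+1 .$$
Let $\theta_i=(\lambda_{u_i}+\lambda_{v_i})/2$, and suppose that $w$ agrees with $w^\xi$ on relay $i$. Using $\lambda_{u_i}\le\lambda_{v_i}$, we obtain
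$$
\begin{aligned}
\xi_i=-1&\ \Longrightarrow\ D_w(u_i,v_i)\le\theta_i-1,\\
\xi_i=+1&\ \Longrightarrow\ D_w(u_i,v_i)\ge\tfrac32\lambda_{v_i}-\tfrac12\lambda_{u_i}+1\ge\theta_i+1.
\end{aligned}\tag{7}
$$

*Step 2: many small gaps make the distances fill a cube.* Suppose that more than half of the vectors $\xi$ have $\mathrm{gap}(w^\xi)\le1/2$. A relay exists, so $|W|\ge2$. Put $d=2|W|-2$. Since $m\ge2d$, we have $\sum_{i<d}\binom mi\le2^{m-1}$.

By Sauer–Shelah, there is a set $I$ of $d$ relays such that every $\zeta\in\{\pm1\}^I$ extends to some $\xi(\zeta)$ with $\mathrm{gap}(w^{\xi(\zeta)})\le1/2$. For $t\in[-1,1]^I$, form the convex combination
$$w(t)=\sum_{\zeta\in\{\pm1\}^I}\Big(\prod_{i\in I}\frac{1+\zeta_it_i}2\Big)\,w^{\xi(\zeta)} .$$
The function $\mathrm{gap}$ is convex, so $\mathrm{gap}(w(t))\le1/2$. When $t_i=\pm1$, only terms with $\zeta_i=t_i$ appear, and (7) applies to relay $i$ with $\xi_i=t_i$.

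Define $h_i(t)=D_{w(t)}(u_i,v_i)-\theta_i$ for $i\in I$. The map $h$ is continuous by Claim 5.1. It has $h_i\le-1$ on the face $t_i=-1$ and $h_i\ge1$ on the face $t_i=1$. Applying Poincaré–Miranda to $h-a$ for each $a\in[-1,1]^I$ shows that the image of $h$ contains $[-1,1]^I$.

*Step 3: the distances have too few degrees of freedom.* The distances between vertices of $W$ depend only on the nontrivial bipartitions that the support of $y$ induces on $W$, and on their weights. Represent each bipartition by its part avoiding a fixed vertex of $W$. Since no two support sets cross, these parts form a laminar family on $|W|-1$ points. So there are at most $2|W|-3=d-1$ of them.

There are finitely many such families. Hence all the vectors $(D_w(u_i,v_i))_{i\in I}$ lie in a finite union of subspaces of $\mathbb R^I$, each of dimension at most $d-1$. This union has measure zero, contradicting Step 2. □

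*Proof (of Claim 5.1).* Among the optimal dual solutions, first minimize $\sum_Sy_S|S||V\setminus S|$. Then minimize the variables one at a time in a fixed order. This determines a unique solution.

Suppose that $S$ and $S'$ cross and both lie in the support. Move a small weight from them to $S\cap S'$ and $S\cup S'$, or to $S\setminus S'$ and $S'\setminus S$, choosing a pair whose total $f$-value is no smaller. No coordinate of $\sum_Sy_S\chi_S$ increases, so feasibility is restored by raising $\alpha$. The dual objective does not fall, while $\sum_Sy_S|S||V\setminus S|$ falls strictly. This contradicts the choice of the solution.

For continuity, Hoffman's bound shows that the optimal value of a fixed linear objective is a Lipschitz function of the right-hand side $w$. Append the equation stating that this objective equals its optimal value. The new system has a fixed matrix, and its right-hand side is Lipschitz in $w$. Repeating the argument shows that all the successive optimal values are Lipschitz in $w$. The coordinates of the chosen solution are among these values. □

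**Can the bounds be improved?** The main question left open is whether cost factor 2 is compatible with degrees $\frac32b(v)+O(1)$. Our factor 4 comes from the threshold $1/4$ in Lemma 3.3(A). With a larger threshold, a corridor could hold a single free set with one edge of value $1/2$ to $W$ and two edges of value $1/4$ to unconstrained vertices. Such a corridor has surplus below 1 and yields no relay.

The question of Louis and Vishnoi [13], whether degrees $2b(v)+1$ are always attainable at cost factor 2, also remains open. Theorem 3.2 gives this bound only at vertices whose $b(v)$ is large enough compared with $r$.

**Extensions.** Proposition 3.7 applies to any fractional solution, which has two further consequences. First, a half-integral optimal LP solution can be rounded to cost at most $2\cdot\mathsf{lp}$ with degrees at most $\frac32b(v)+8$. Second, taking $x^0\equiv1/2$ shows that every graph $G$ has a spanning subgraph with degrees at most $\frac34\deg_G(v)+8$ that keeps at least half, rounded down, of every local edge-connectivity. The example in Section 1 shows that the constant $3/4$ cannot be lowered.
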